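\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\qed{\hfill$\square$\par\medskip}
\def\RR{\mathbb R}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\dist}{dist}

\title{Stationary isothermic surfaces in unbounded domains:\\ hyperplanes and cylinders in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A domain $\Om\subset\RR^N$, initially at temperature $0$, is heated by keeping its boundary at temperature $1$. We prove that if $\pa\Om$ is a continuous entire graph and $\Om$ contains a stationary isothermic surface, then $\pa\Om$ is a hyperplane, with no further condition on the graph or on $N$. More generally, suppose that a stationary isothermic surface bounds an open subset of $\Om$. If $\Om$ contains arbitrarily large balls, then it is a half-space or the exterior of a ball or of a spherical cylinder. For $N\le4$ we classify the domains without the assumption on large balls.
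\end{abstract}

\section{Introduction}

Let $N\ge2$, and let $\Om\subset\RR^N$ be a domain with
\begin{equation}\label{fat}
\pa\Om=\pa(\RR^N\setminus\overline\Om)\ne\emptyset .
\end{equation}
We study the bounded solution of
\begin{equation}\label{heat}
\pa_tu=\Delta u\ \mbox{ in }\Om\times(0,\infty),\quad u=1\ \mbox{ on }\pa\Om\times(0,\infty),\quad u=0\ \mbox{ on }\Om\times\{0\}.
\end{equation}
Since $\pa\Om$ may be irregular, this means that $1-u$ is the Dirichlet heat semigroup applied to the constant $1$. A hypersurface $\Ga\subset\Om$ is a {\it stationary isothermic surface} if there is a function $a$ such that
\begin{equation}\label{stat}
u(x,t)=a(t)\quad\mbox{for all }x\in\Ga,\ t>0.
\end{equation}
Examples are provided by hyperplanes, spheres and spherical cylinders. By the theorem of Levi-Civita and Segre \cite{LC,Seg}, every connected hypersurface with constant principal curvatures is an open part of one of these. The question is whether there are other examples.

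Magnanini and Sakaguchi characterized the sphere when $\pa\Om$ is bounded \cite{MS1,MS2,MS6}. In \cite{MS3} they considered
\begin{equation}\label{graph}
\Om=\{(x',x_N)\in\RR^N: x_N>\varphi(x')\},\qquad\varphi\in C(\RR^{N-1}).
\end{equation}
Assuming a uniform exterior sphere condition, they showed that \eqref{stat} forces $\varphi$ to be affine if $N=3$, if $\varphi$ is globally Lipschitz, or if the curvatures satisfy a sign condition on an open set. After the extensions in \cite{S1,MS5}, the strongest result we know is that of Sakaguchi \cite{S2}. It needs no exterior sphere condition. For $N\ge4$, however, it requires either that $\{|\varphi(x')-\varphi(y')|:|x'-y'|\le1\}$ be bounded, or that $\varphi(\cdot+v)-\varphi$ attain a maximum or a minimum for each $v$ in some basis. Our first theorem removes these conditions.

\begin{theorem}\label{th1}
Let $N\ge2$ and let $\Om$ be given by \eqref{graph}. If \eqref{stat} holds on a nonempty piece of a $C^1$ hypersurface in $\Om$, then $\pa\Om$ is a hyperplane.
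\end{theorem}

The graph condition can also be removed. For general domains we use the customary formulation of the problem (compare \cite{MS1,MS6}):
\begin{itemize}
\item[(H)] $\Om$ satisfies \eqref{fat}, and there is a nonempty open set $D$ of class $C^1$, with $\overline D\subset\Om$, such that \eqref{stat} holds on $\Ga=\pa D$.
\end{itemize}
None of $D$, $\Ga$, $\pa\Om$ is assumed to be bounded or connected, and no uniformity at infinity is assumed.

\begin{theorem}\label{th2}
Let $N\ge2$. Assume {\rm(H)}, and suppose that $\Om$ contains balls of arbitrarily large radius. Then $\Om$ is a half-space or is congruent to $\{x_1^2+\dots+x_m^2>r^2\}$ for some $2\le m\le N$ and $r>0$.
\end{theorem}

\begin{theorem}\label{th3}
Let $N\le4$ and assume {\rm(H)}. Then $\Om$ is one of the domains in Theorem {\rm\ref{th2}} or is congruent to $\{x_1^2+\dots+x_m^2<r^2\}$ for some $1\le m\le N$ and $r>0$.
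\end{theorem}

\noindent{\bf Remark.} All the listed domains satisfy (H). A classification without global assumptions was obtained for the {\it Cauchy} problem in $\RR^3$ by Magnanini, Peralta-Salas and Sakaguchi \cite{MPS}. For problem \eqref{heat} under (H), we leave open the case where $N\ge5$ and $\Om$ is unbounded but has finite inradius.

\medskip
The proofs in \cite{MS3} rest on a Monge--Amp\`ere-type equation for $\pa\Om$, which comes from the behavior of $u$ for small times. We combine it with the behavior for large times. The latter yields solutions of $\Delta h=0$ and $\Delta g=1$ in $\Om$ that are constant on $\pa\Om$ and on $\Ga$. The function $h$ identifies the hyperplane (Section \ref{s2}), and $g$ identifies the cylinders (Section \ref{s3}). Theorem \ref{th3} is proved by means of the wave equation (Section \ref{s4}).

\section{A proof of Theorem \ref{th1}}\label{s2}

We work under (H). At the end of the section we check that (H) holds in Theorem \ref{th1}. The letters $c,C$ denote positive constants which may depend on $\Om$ and $D$. Put $K=\RR^N\setminus\Om$, $d=\dist(\cdot,K)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and
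$$
W_s(x)=s\int_0^\infty u(x,t)e^{-st}dt\quad(s>0),\qquad W_s=1\ \mbox{ on }K.
$$
Then $\Delta W_s=sW_s$ and $0<W_s<1$ in $\Om$. On $\Ga$, $W_s$ equals $b(s)=\int_0^\infty e^{-st}da(t)$, and $W_s<b(s)$ in $D$ by the maximum principle.

Let $\Psi(r)$ be the mean value of $e^{x_1}$ on $\pa B_r(0)$, so that $\Psi(r)\sim c\,r^{(1-N)/2}e^r$ as $r\to\infty$. Comparison in a ball gives
\begin{equation}\label{ball}
W_{\la^2}(z)\le\Psi(\la|z-x|)/\Psi(\la d(x))\quad\mbox{if }|z-x|<d(x).
\end{equation}
Also, $W_{\la^2}$ dominates the bounded radial solution with boundary value $1$ outside any ball contained in $K$. By \eqref{fat}, these two bounds give Varadhan's formula \cite{Va}:
\begin{equation}\label{var}
-\la^{-1}\log W_{\la^2}\to d\quad\mbox{locally uniformly in $\Om$, as }\la\to\infty.
\end{equation}

Assertions (1)--(3) below are essentially those of \cite[Lemma 3.1]{MS6}; see also \cite[Section 2]{MPS}. We include a proof that covers our hypotheses and allows $\pa\Om$ to touch itself. Let $\nu$ be the unit normal to $\Ga$ pointing into $D$, and let $S=\Om\setminus\overline D$.

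\begin{lemma}\label{basic}
Under {\rm(H)}, the following hold.
\begin{itemize}
\item[\rm(1)] $\Ga$ is real analytic, and $d$ equals a constant $R>0$ on $\Ga$. The only point of $K$ nearest to $y\in\Ga$ is $\xi(y)=y-R\nu(y)$.
\item[\rm(2)] $\Om=D+B_R(0)$, and $\xi$ is an immersion of $\Ga$ onto $\pa\Om$. The map $(y,\rho)\mapsto\xi(y)+\rho\nu(y)$ is a diffeomorphism of $\Ga\times(0,R)$ onto $S$. Moreover, $d=\rho$ in $S$ and $d=R+\dist(\cdot,\Ga)$ in $D$.
\item[\rm(3)] The principal curvatures $\ka_j$ of $\xi$ with respect to $\nu$ are less than $1/R$. If $J(y,\rho)=\prod_{j=1}^{N-1}(1-\rho\ka_j(y))$, then for some constant $\mu>0$
\begin{equation}\label{MA}
J(y,R)=\mu\quad\mbox{for all }y\in\Ga.
\end{equation}
\item[\rm(4)] $W_1\ge c_L>0$ on $\{d\le L\}$. If $G\subset\{0<d\le L\}$ is open, $M\ge0$, and $v\in C^2(G)\cap C(\overline G)$ is bounded with $\Delta v\ge-M$, then $\sup_Gv\le\sup_{\pa G}v+C_LM$.
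\end{itemize}
\end{lemma}

\noindent{\it Proof.} By \eqref{var}, $d$ equals a constant $R$ on $\Ga$. If $p\in K$, the ball $B_R(p)$ misses $\Ga$, and hence misses $\overline D$. If in addition $|p-y|=R$, this ball is tangent to $\Ga$ at $y$, so $p=\xi(y)$. Next, $\nabla W_{\la^2}(y)$ is a positive multiple of $\int_{\pa B_{R/2}(y)}(z-y)W_{\la^2}(z)\,dS_z$. On this sphere $d$ has a unique minimum point, so the integral is nonzero for large $\la$, by \eqref{var}. This proves (1).

The set $D+B_R(0)$ lies in $\Om$, and its boundary lies in $\xi(\Ga)\subset\pa\Om$. Since $\Om$ is connected, $\Om=D+B_R(0)$ and $\pa\Om=\xi(\Ga)$. The balls $B_R(\xi(y))$ show that the principal curvatures of $\Ga$ satisfy $1+R\hat\ka_j\ge0$. Together with (1), this gives all of (2) except that $\xi$ is an immersion.

Let $\Ga'$ be the open subset of $\Ga$ where all $1+R\hat\ka_j$ are positive; there $1-R\ka_j=(1+R\hat\ka_j)^{-1}$. Fix $y\in\Ga'$. For a small neighborhood $U$ of $y$ and small $\delta>0$, the coordinates in (2) embed $\overline U\times[0,R+\delta]$ as a tube in $\overline\Om$ on which $d=\rho$. Since $\Delta\rho=\pa_\rho\log J$, the functions $w_\pm=e^{-\la\rho}J^{-1/2}(1\pm M\rho/\la)$ satisfy
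$$
(\Delta-\la^2)w_\pm=e^{-\la\rho}\big\{\Delta J^{-1/2}\mp2MJ^{-1/2}\pm M\la^{-1}\Delta(\rho J^{-1/2})\big\}.
$$
For fixed large $M$ and all large $\la$, $w_+$ is thus a supersolution and $w_-$ a subsolution. The base $\rho=0$ is a smooth piece of hypersurface in $K$, so its points are regular and $W_{\la^2}=1=w_\pm$ there. On the rest of the boundary of the tube, $d(z)+|z-y|\ge R+2\eta$ for some $\eta>0$, by (1). Hence \eqref{ball} gives $|W_{\la^2}-w_\pm|\le e^{-\la(R+\eta)}\Psi(\la|z-y|)$ there for large $\la$. The right-hand side solves $\Delta w=\la^2w$, and comparison yields
$$
e^{\la R}\,b(\la^2)\to J(y,R)^{-1/2}\quad\mbox{as }\la\to\infty.
$$
So $\prod_j(1+R\hat\ka_j)$ is a positive constant on $\Ga'$, and $\Ga'$ is closed.

By the area formula, $\xi(\Ga\setminus\Ga')$ has zero $(N-1)$-dimensional measure. By \eqref{fat}, every nonempty relatively open subset of $\pa\Om$ has positive measure. Thus the closed set $\xi(\Ga')$ is all of $\pa\Om$. Two different points of $\Ga$ with the same image under $\xi$, one of them in $\Ga'$, lie on opposite normals of a smooth sheet of $\pa\Om$. Hence every point of $\Ga\setminus\Ga'$ has the form $y-2R\nu(y)$, with $y$ in the null set $\Ga'\cap\xi^{-1}(\xi(\Ga\setminus\Ga'))$. Being open and null, $\Ga\setminus\Ga'$ is empty. This proves (2) and (3), and shows that $W_s$ is continuous on $\RR^N$.

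By Harnack's inequality, $W_1\ge c$ on $B_{R/2}(y)$ for all $y\in\Ga$. Comparison with radial solutions outside these balls gives $W_1\ge c_L$ on $\{d\le L\}$. For $\eta>0$, the function $v+c_L^{-1}(M+(N+1)\eta)W_1-\eta\langle x\rangle$ is strictly subharmonic in $G$, and so attains its maximum on $\pa G$. Letting $\eta\to0$ gives (4). \qed

Set $\ve(s)=1-b(s)$ and $V_s=(1-W_s)/\ve(s)$. Then
\begin{equation}\label{Vs}
0<-\Delta V_s<s/\ve(s)\ \mbox{ in }\Om,\qquad V_s=0\ \mbox{ on }\pa\Om,\qquad V_s=1\ \mbox{ on }\Ga .
\end{equation}

\begin{lemma}\label{large}
Assume {\rm(H)} and $\sup d=\infty$. Then:
\begin{itemize}
\item[\rm(1)] $\mu\ge1$ and $b(s)\le e^{-R\sqrt s}$.
\item[\rm(2)] As $s\to0$, $V_s$ converges in $C^1_{\rm loc}(\Om)$ and uniformly in $S$ to a positive harmonic function $h$, and $h\le C(1+d)$.
\item[\rm(3)] In balls of a fixed radius centered on $\Ga$, $\Ga$ is a graph with uniform bounds on the derivatives of each order. Also, $c\le1-R\ka_j\le C$.
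\item[\rm(4)] For small $s$, we have $V_s\le1-c(R-d)$ in $S$, with $c$ independent of $s$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} Let $d(x)=r>R$, and let $y\in\Ga$ be nearest to $x$. The ball $B_r(x)\subset\Om$ touches $\pa\Om$ at $\xi(y)$, so $\mu\ge(1-R/r)^{N-1}$. By \eqref{ball}, $b(\la^2)\le\Psi(\la(r-R))/\Psi(\la r)$. Letting $r\to\infty$ gives (1).

In particular $s/\ve(s)\to0$. By \eqref{Vs} and Lemma \ref{basic}(4), $V_s$ converges uniformly in $S$. By Harnack's inequality, the family is locally bounded in $\Om$. Its limit points are harmonic and agree in $S$, so they coincide. Harnack's inequality in $B_r(x)$ gives $1=h(y)\ge c\,h(x)/r$. This proves (2). Note that $h\le1$ and $h\le V_1$ in $S$, by Lemma \ref{basic}(4).

For $y\in\Ga$, the mean of $W_1$ on $\pa B_{R/2}(y)$ is $b(1)\Psi(R/2)>b(1)$. A point of this sphere where $W_1$ is at least its mean lies in $S$. Therefore
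\begin{equation}\label{nonconst}
\min_{\pa B_{R/2}(y)}h\le1-c\quad\mbox{for all }y\in\Ga.
\end{equation}
Suppose that $\nabla h(y_i)\to0$ with $y_i\in\Ga$. A subsequence of $h(y_i+\cdot)$ converges in $B_R(0)$ to a harmonic function with value $1$ and zero gradient at $0$. Since $B_{R/2}(y_i-R\nu(y_i)/2)\subset S$, the limit is at most $1$ in a ball having $0$ on its boundary. By Hopf's lemma it is constant, contrary to \eqref{nonconst}. Thus $|\nabla h|\ge c$ on $\Ga$. The derivatives of $h$ are bounded in the balls $B_{R/2}(y)$, uniformly in $y$, and the first part of (3) follows. The numbers $1+R\hat\ka_j$ are then bounded above and have product $1/\mu$, which gives the second part.

Now $\Delta d$ is bounded in $S$. So, for large $M$,
\begin{equation}\label{psi}
\psi=\frac{1-e^{-Md}}{1-e^{-MR}}\quad\mbox{satisfies}\quad-\Delta\psi\ge c\ \mbox{ in }S.
\end{equation}
Hence $V_s\le\psi$ in $S$ for small $s$, and (4) follows. \qed

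By (3), Schauder estimates hold uniformly up to the boundary of $S$ in the coordinates $\Ga\times[0,R]$. The next lemma replaces the theorems of Bernstein and Moser used in \cite{MS3,S2}.

\begin{lemma}\label{flat}
Assume {\rm(H)}, $\sup d=\infty$ and $\mu=1$. Then $\Om$ is a half-space.
\end{lemma}

\noindent{\it Proof.} We bound the flux of $H=Rh$ through $\Ga$ from above by working in $D$, and from below by working in $S$.

The function $\log J$ is concave in $\rho$ and vanishes at $\rho=0,R$. Hence $J\ge1$ in $S$, and $\Delta d\le0$ on $\Ga$. Since $\Delta d$ does not increase along minimizing normal segments, the standard Laplacian comparison gives $\Delta d\le0$ in $D$ in the sense of distributions. So $b(\la^2)e^{-\la(d-R)}$ is a bounded subsolution of $\Delta w=\la^2w$ in $D$, and it lies below $W_{\la^2}$. By Lemma \ref{large}(1), on $\Ga$ we have
$$
\pa_\nu V_{\la^2}\le\frac{\la\, b(\la^2)}{1-b(\la^2)}\le\frac\la{e^{\la R}-1}\le\frac1R.
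$$
Letting $\la\to0$, we obtain
\begin{equation}\label{flux}
\pa_\nu H\le1\quad\mbox{on }\Ga.
\end{equation}

In $S$ we have $dx=J\,dy\,d\rho$, where $dy$ is the area element of $\Ga$, and the field $X=J^{-1}\nabla d$ is divergence free. For $0<\delta<1$ let $\zeta(y,\rho)=e^{-\delta\langle y\rangle}$. Then $\nabla\zeta\cdot\nabla d=0$ and $|\nabla\zeta|+|\Delta\zeta|\le C\delta\zeta$. Moreover $\zeta$ is integrable on $S$ and on $\Ga$, which justifies the integrations by parts below. By \eqref{flux} and the divergence theorem,
\begin{align*}
0&\ge R\int_\Ga\zeta\,(\pa_\nu H-1)\,dy=\int_S{\rm div}\big(\zeta H(\nabla H-X)\big)dx\\
&=\int_S\zeta|\nabla H-X|^2dx+\int_S\zeta X\cdot(\nabla H-X)\,dx+\int_SH\nabla\zeta\cdot\nabla H\,dx .
\end{align*}
Since $\int_0^R\pa_\rho H\,d\rho=R$, the second term equals $\iint\zeta(1-J^{-1})\,dy\,d\rho$. Since $H=d$ on $\pa S$, the third equals
$$
\frac12\int_S\nabla\zeta\cdot\nabla(H^2-d^2)\,dx=-\frac12\int_S(H^2-d^2)\Delta\zeta\,dx.
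$$
With $v=H-d$, we conclude that
\begin{equation}\label{I}
I:=\int_\Ga\int_0^R\zeta\,(J-1)\,d\rho\,dy\le C\delta\int_S\zeta|v|\,dx.
\end{equation}
For small $\delta$, \eqref{psi} gives $-\Delta(\zeta\psi)\ge c\zeta$. Since $v=0$ on $\pa S$, Kato's inequality yields
$$
c\int_S\zeta|v|\,dx\le\int_S\zeta\psi|\Delta v|\,dx\le\int_\Ga\int_0^R\zeta|\pa_\rho J|\,d\rho\,dy\le CI.
$$
The last step holds because $J-1$ is a polynomial in $\rho$ of degree less than $N$, nonnegative on $[0,R]$. Thus $I\le C\delta I$ with $C$ independent of $\delta$. As $I$ is finite, $I=0$ for small $\delta$. Hence $J\equiv1$ and all $\ka_j$ vanish. So $\pa\Om$ consists of parallel hyperplanes. Since $\Om$ is connected and $\sup d=\infty$, it is a half-space. \qed

\noindent{\it Proof of Theorem \ref{th1}.} Comparison with vertical translates and the strong maximum principle give $\pa_{x_N}W_1<0$ in $\Om$. So the level set of $W_1$ containing the given piece is an analytic graph over an open subset of $\RR^{N-1}$. Let $\Ga$ be a component of it that meets the piece. By analyticity, \eqref{stat} holds on $\Ga$, and by \eqref{var}, $d$ equals a constant $R>0$ there. Hence $\Ga$ is closed in $\RR^N$, and on it $\varphi(x')<x_N\le R+\max_{|z'-x'|\le R}\varphi(z')$. Its projection to $\RR^{N-1}$ is therefore closed as well as open. Thus $\Ga$ is an entire graph, and (H) holds with $D$ the region above it.

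Both $\Om$ and $K$ contain arbitrarily large balls. If a ball of radius $r$ in $K$ touches $\pa\Om$, then $\ka_j\ge-1/r$ at the contact point, so
\begin{equation}\label{thin}
\mu\le(1+R/r)^{N-1}.
\end{equation}
Hence $\mu\le1$. Lemma \ref{large}(1) gives $\mu=1$, and Lemma \ref{flat} applies. \qed

\section{A proof of Theorem \ref{th2}}\label{s3}

By Lemmas \ref{large} and \ref{flat}, we may assume throughout this section that (H) holds, $\sup d=\infty$ and $\mu>1$. Put $E=\RR^N\setminus D=\{d\le R\}$. By \eqref{thin}, $E$ lies within a bounded distance of $\Ga$. We first show that
\begin{equation}\label{vol}
|E\cap B_r(x)|\le Cr^{N-1}\quad\mbox{for all }x\in\RR^N,\ r>0.
\end{equation}
Only large $r$ matter. Take $s=r^{-2}$ and a standard cutoff $\zeta$, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$. By Lemma \ref{large}(1) and (4), $-\pa_\nu W_s\ge c/r$ on $\Ga$. Green's formula gives
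$$
\frac cr\int_\Ga\zeta\,dy\le\int_D\big\{s\zeta W_s-(W_s-b(s))\Delta\zeta\big\}dx\le Cr^{N-2}.
$$
By Lemma \ref{large}(3), this area bound implies \eqref{vol}.

\begin{lemma}\label{torsion}
There is $g\in C(\overline\Om)$ such that $\Delta g=1$ in $\Om$, $g=0$ on $\pa\Om\cup\Ga$, and $|g|\le C(1+d)^C$.
\end{lemma}

\noindent{\it Proof.} {\it Step 1: $a(t)$ converges slowly.} The function $u_\infty=\lim_{t\to\infty}u(\cdot,t)$ is positive and harmonic, and $u\le u_\infty$. Let $d(x)=r\ge2R$, and let $y\in\Ga$ be nearest to $x$. Since $u_\infty(y)=a(\infty)$, Harnack's inequality in $B_r(x)$ gives $u_\infty(x)\ge cr^{1-N}$, and then $u_\infty(z)\ge cr^{1-N}(1-|z-x|/r)$. Compare the nonnegative caloric function $u_\infty-u$ with the first Dirichlet mode of $B_r(x)$, and evaluate at $(y,r^2)$. This yields
\begin{equation}\label{tail}
a(\infty)-a(r^2)\ge cr^{-N}.
\end{equation}

{\it Step 2: approximate solutions.} Let $k=N+2$. On the linear span of $\{W_s:s>0\}$ consider the map
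$$
F\mapsto\Big((\Delta^jF|_{\pa\Om})_{j=0}^{k-1},\ (\Delta^jF|_\Ga)_{j=0}^{k-1},\ \Delta^kF\Big)\in\RR^k\times\RR^k\times L^\infty(\Om).
$$
We claim that $(\mathbf e,\mathbf e,0)$, with $\mathbf e=(0,1,0,\dots,0)$, lies in the closure of the range. Let $((p_j),(q_j),\Lambda)$ be a continuous functional that vanishes on the range. With $p(s)=\sum p_js^j$ and $q(s)=\sum q_js^j$, we have
$$
p(s)+q(s)b(s)=-s^k\Lambda(W_s)=O(s^k).
$$
Suppose that $(q_0,q_1)\ne(0,0)$. Then $b=-p/q+O(s^{k-1})$ as $s\to0$, and $p/q$, being bounded, is analytic at $0$. Writing $b(0)=a(\infty)$, we get
$$
\int_0^\infty(1-e^{-st})^{k-1}da(t)=\sum_{j=0}^{k-1}(-1)^j\binom{k-1}jb(js)=O(s^{k-1}).
$$
As $a$ is nondecreasing, $a(\infty)-a(1/s)=O(s^{k-1})$, contrary to \eqref{tail}. So $q_0=q_1=0$, and then $p_0=p_1=0$. The claim follows from the Hahn--Banach theorem.

Choose $F_i$ whose images tend to $(\mathbf e,\mathbf e,0)$. Apply Lemma \ref{basic}(4) successively for $j=k-1,\dots,0$. We find that each $\Delta^jF_i$ converges uniformly in $S$, that $\Delta F_i\to1$ there, and that $\lim F_i=0$ on $\pa S$.

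{\it Step 3: bounds outside $S$.} Let $\chi$ be a smooth function of $d$, equal to $0$ for $d\le R/4$ and to $1$ for $d\ge R/2$. Each $G_i=\chi F_i$ is smooth and bounded on $\RR^N$, and interior estimates in $S$ give $|\Delta^kG_i|\le C$ uniformly in $i$. Take a Schwartz function $\vartheta$ whose Fourier transform $\hat\vartheta(\omega)$ has compact support and equals $1$ near $0$. By dyadic decomposition, the multipliers $(1-\hat\vartheta)|\omega|^{-2k}$ and $\omega^\beta\hat\vartheta|\omega|^{-2k}$, with $|\beta|=2k+1$, have integrable kernels. Therefore
$$
|G_i-\vartheta*G_i|+|\nabla^{2k+1}(\vartheta*G_i)|\le C.
$$
So for $y\in\Ga$, $G_i$ differs from a polynomial in $x-y$ of degree at most $2k$ by at most $C\langle x-y\rangle^{2k+1}$. Since $G_i=0$ on $B_{R/4}(\xi(y))$, the coefficients of this polynomial are bounded uniformly in $i$ and $y$. Thus $|F_i|\le C(1+d)^{2k+1}$ in $\Om$. A subsequence converges locally uniformly to a solution $g$ of $\Delta^kg=0$ in $\Om$. As $g$ is analytic and $\Delta g=1$ in $S$, we have $\Delta g=1$ in $\Om$. \qed

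By Schauder estimates, every derivative of $g$ is bounded in $S\cup\Ga$. We now split $g$ into a polynomial and a potential, as is done for null quadrature domains (see \cite{KM}).

\begin{lemma}\label{poly}
There is a nonzero homogeneous polynomial $Q_0$ of degree $n\ge2$ such that
\begin{equation}\label{asym}
|\nabla^ng-\nabla^nQ_0|\le C/d\quad\mbox{in }D,
\end{equation}
with $\Delta Q_0=1$ if $n=2$ and $\Delta Q_0=0$ if $n>2$. Let $Y=\{v\in\RR^N:\pa_vQ_0\equiv0\}$, and let $\pi$ be the orthogonal projection onto $Y^\perp\neq\{0\}$. Then $\pi(E)$ is bounded.
\end{lemma}

\noindent{\it Proof.} The function $f=1-\Delta(\chi g)$ is smooth, bounded and supported in $\{d\le R/2\}$. Let $\Phi$ be the fundamental solution of $\Delta$. By \eqref{vol}, the integral
$$
P(x)=\int\Big\{\Phi(x-z)-\mathbf 1_{\{|z|>1\}}\big(\Phi(-z)+x\cdot\nabla\Phi(-z)\big)\Big\}f(z)\,dz
$$
converges, and $\Delta P=f$. Summing over dyadic annuli and using \eqref{vol}, we obtain
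\begin{align}
|\nabla^jP(x)|&\le C_j\,d(x)^{1-j}&&(x\in\overline D,\ j\ge2),\label{P1}\\
|\nabla P(x)-\nabla P(z)|&\le C\log(2+|x-z|)&&(x,z\in\RR^N).\label{P2}
\end{align}
Thus $Q=\chi g+P$ has polynomial growth and satisfies $\Delta Q=1$ in $\RR^N$. So $Q$ is a polynomial of degree $n\ge2$. Its leading part $Q_0$ satisfies \eqref{asym}, by \eqref{P1}.

The map $\nabla^{n-1}Q$ is affine, and its linear part has kernel $Y$. If $n\ge3$, this map is bounded on $\Ga$ by \eqref{P1}, so $\pi(E)$ is bounded. If $n=2$, then $\nabla Q-\nabla P$ is bounded on $E$, and hence
\begin{equation}\label{P3}
|\pi(x-z)|\le C+C|\pi\nabla P(x)-\pi\nabla P(z)|\quad(x,z\in E).
\end{equation}
By \eqref{P2}, $|\pi(x-z)|\le C\log(2+|x-z|)$ on $E$. Therefore, for $x\in E$,
$$
\int_E|\pi\nabla\Phi(x-z)|\,dz\le C\int_E\frac{\min\{|x-z|,\log(2+|x-z|)\}}{|x-z|^N}\,dz\le C,
$$
again by \eqref{vol}. So the right-hand side of \eqref{P3} is bounded. \qed

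To determine $Q_0$ we use Aleksandrov's reflection method. It was applied to stationary level surfaces in \cite{MS4,MS6}, and the use of tilted planes for cylindrically bounded sets is borrowed from \cite{KKS}.

\begin{lemma}\label{reflect}
The function $d$ is bounded on $Y$, and $Q_0(x)=|\pi x|^2/(2m)$, where $m=\dim Y^\perp$.
\end{lemma}

\noindent{\it Proof.} Fix $s\le1$ as in Lemma \ref{large}(4), and write $W=W_s$, $b=b(s)$. Extend $h$ and $g$ by zero on $K$. The translates $(d,W,h,g)(y+\cdot)$, $y\in\Ga$, are locally bounded and locally Lipschitz, uniformly in $y$. Let $\mathcal T$ be their closure under locally uniform convergence; it is compact.

For a member of $\mathcal T$, define $K,\Om,S,\Ga,D,E$ from its function $d$ as before; $\Om$ may now be disconnected. The following properties pass to all members, with the same constants:
\begin{itemize}
\item the equations for $W,h,g$, their values on $K$ and $\Ga$, and their bounds in terms of $d$;
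\item Lemma \ref{basic}(4) with $W$ in place of $W_1$, the estimate \eqref{asym}, and the boundedness of $\pi(E)$;
\item $K=\{W=1\}=\{\dist(\cdot,D)\ge R\}$, $S=\{b<W<1\}$ and $D=\{W<b\}$.
\end{itemize}
For the last item we use \eqref{ball}, Lemma \ref{large}(3) and (4), and the strong maximum principle. Translating a member by a point of its own $\Ga$ gives another member.

\medskip
{\it Claim. Let $e$ be a unit vector with $\pi e\ne0$. If $x\cdot e$ is bounded above on the set $E$ of some member, then $Q_0$ is invariant under reflection in $e^\perp$.}

\medskip
Work with this member. Let $H_\theta=\{x\cdot e>\theta\}$, and let $x^\theta$ be the reflection of $x$ in $\pa H_\theta$. Let $\theta_0$ be the infimum of those $\theta$ such that $(E\cap H_{\theta'})^{\theta'}\subset E$ for all $\theta'\ge\theta$. It is finite, since $\pi(E)$ is bounded and $\pi e\ne0$. The inclusion also holds at $\theta_0$, since $E$ is closed.

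Let $x\in K\cap H_{\theta_0}$ and $z\in D$. If $z\in\overline{H_{\theta_0}}$, then $|x^{\theta_0}-z|\ge|x-z|\ge R$. Otherwise $z^{\theta_0}\in D$, and $|x^{\theta_0}-z|=|x-z^{\theta_0}|\ge R$. Hence $x^{\theta_0}\in K$. The maximum principle for $\Delta-s$ in $\{x\in H_{\theta_0}:x^{\theta_0}\in\Om\}$ now gives
\begin{equation}\label{order}
W(x^{\theta_0})\ge W(x)\quad\mbox{in }H_{\theta_0}.
\end{equation}

There are $\theta_i\uparrow\theta_0$ and $x_i\in E\cap H_{\theta_i}$ with $x_i^{\theta_i}\in D$, so that $W(x_i)\ge b>W(x_i^{\theta_i})$. The segments joining $x_i$ to $x_i^{\theta_i}$ have bounded lengths and contain points $y_i\in\Ga$. Translate by $y_i$ and pass to a limit in $\mathcal T$, keeping the same notation. We obtain a half-space $H$, its reflection $z\mapsto z^*$, and a point $x\in\overline H$. By \eqref{order}, $w(z)=W(z^*)-W(z)$ is nonnegative in $H$, and $W(x)=W(x^*)=b$. If $x\in\pa H$, the mean value theorem also gives $\pa_eW(x)\ge0$, that is, $\pa_ew(x)\le0$. By the strong maximum principle or Hopf's lemma, $w$ vanishes near $x$.

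Let $G$ be the component of $\{z:z,z^*\in\Om\}$ containing $x$. By analyticity $w=0$ in $G$, and so $W(z)=W(z^*)=1$ on $\pa G$. Thus $\pa G\subset K$. The function $d$ is unbounded on $G$, since otherwise Lemma \ref{basic}(4) would contradict $h(x)=1$. On the nonempty set $G\cap S$, the function $g(z^*)-g(z)$ is bounded and harmonic, with zero boundary values. So it vanishes there, and by analyticity in all of $G$. Now let $d(z)\to\infty$ with $z\in G$. Then $W(z^*)=W(z)\to0$, so $d(z^*)\to\infty$ too. The claim follows from \eqref{asym}.

\medskip
We return to the original domain. Suppose that $v_i\in Y$ and $d(v_i)\to\infty$, and let $y_i\in\Ga$ be nearest to $v_i$. Along a subsequence, $(v_i-y_i)/|v_i-y_i|\to e_0\in Y$, and the translates by $y_i$ converge to a member with $E\subset\{x\cdot e_0\le0\}$. Take a unit vector $e_1\in Y^\perp$. The claim applies to $e=(e_0+e_1)/\sqrt2$, so reflection in $e^\perp$ preserves $Y$. But it sends $e_0$ to $-e_1$, a contradiction. Hence $d$ is bounded on $Y$.

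The claim also applies to every unit vector of $Y^\perp$. So $Q_0$ is a nonzero multiple of $|\pi x|^n$. This function is not harmonic, and therefore $n=2$ and $\Delta Q_0=1$. \qed

\noindent{\it Proof of Theorem \ref{th2}.} Write $x=(x',x'')\in Y\times Y^\perp$. By Lemmas \ref{poly} and \ref{reflect}, $d-|x''|$ is bounded. Fix $M>1$ with $E\subset\{|x''|<M\}$. Let $\phi$ denote $|x''|$ if $m=1$, $\log|x''|$ if $m=2$, and $1$ if $m\ge3$. Call a function {\it negligible} if, for $|x''|\ge M$, it is $O(1)$ when $m\le2$ and $O(|x''|^{2-m})$ when $m\ge3$.

{\it Step 1: a maximum principle.} Let $p$ be negligible and harmonic in $\{|x''|>M\}$, and let $A\ge0$. If $p\le A$ on $\{|x''|=M\}$, then $p\le A$ for $|x''|>M$. To see this, apply Lemma \ref{basic}(4) to $p-\eta\phi$ in $\{M<|x''|<r\}$, and let $r\to\infty$ and then $\eta\to0$. We deduce that
\begin{equation}\label{mp}
\sup_\Om|p|\le\sup_{\pa\Om}|p|
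\end{equation}
whenever $p\in C(\overline\Om)$ is bounded, negligible and harmonic in $\Om$. Indeed, let $A$ be the right-hand side, and suppose that $L=\sup p-A>0$. Comparison for $\Delta-1$ gives $p-A\le L(1-W_1)$. Thus $p-A\le(1-c)L$ for $|x''|\le M$, and therefore everywhere, which is absurd. The same applies to $-p$.

{\it Step 2: behavior at infinity.} Let $Z$ be harmonic in $\Om$, with $|Z|\le C\langle x''\rangle^C$. Subtract from it the negligible solution of the Dirichlet problem in $\{|x''|>M\}$ with data $Z$, and call the difference $Z_1$. By boundary and interior estimates, the $x'$-derivatives of $Z_1$ of sufficiently high order are negligible. They vanish on $\{|x''|=M\}$, and so vanish identically. Thus $Z_1$ is a polynomial in $x'$. Being bounded in $x'$, it depends only on $x''$. Expansion in spherical harmonics shows that, up to a negligible function, $Z$ is a harmonic polynomial in $x''$ plus a multiple of $\phi$.

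We apply this to $h$ and to $F=|x''|^2-2mg$. Since $h\le C(1+d)$ and $|\nabla^2F|\le C/d$ in $D$, each of them is, up to a negligible function, a linear function of $x''$ plus a multiple of $\phi$. The function $h$ is positive and, by \eqref{mp}, is not negligible. So its coefficient of $\phi$ is nonzero, and for $m\ge3$ its linear part vanishes. We can therefore remove the term in $\phi$ from $F$ by subtracting a multiple of $h$. We then remove the linear term by moving the origin in $Y^\perp$. Constants are negligible if $m\le2$, and are multiples of $h$ up to negligible functions if $m\ge3$. With the new origin, then, for each $\tau\in\RR$ there is $\alpha\in\RR$ such that
$$
p=|x''|^2-\tau-2mg-\alpha h
$$
is negligible.

{\it Step 3: comparison of oscillations.} Let $r_-$ and $r_+$ be the infimum and the supremum of $|x''|$ on $\pa\Om$, and take $\tau=(r_+^2+r_-^2)/2$. Since $g=h=0$ on $\pa\Om$, \eqref{mp} gives $|p|\le(r_+^2-r_-^2)/2$ in $\Om$. On $\Ga$, $p$ differs from $|x''|^2$ by a constant. Clearly $\inf_\Ga|x''|\le r_-+R$. Also $\sup_\Ga|x''|\ge r_++R$, because a ray leaving a point of $\pa\Om$ directly away from $Y$ meets $\Ga$ after a distance at least $R$. Hence
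$$
(r_++R)^2-(r_-+R)^2\le r_+^2-r_-^2,
$$
which forces $r_+=r_-=:r$. So $\pa\Om\subset\{|x''|=r\}$, while $\Om\supset\{|x''|>M\}$. By \eqref{fat}, $r>0$ and $\Om=\{|x''|>r\}$. Since $\Om$ is connected, $m\ge2$. \qed

\section{A proof of Theorem \ref{th3}}\label{s4}

Both lemmas of this section hold under (H) in every dimension. Let $U$ be the set of $y\in\Ga$ for which the ray $y+\sigma\nu(y)$, $\sigma>0$, meets $S$.

\begin{lemma}\label{return}
If $\sup d<\infty$, then $U\ne\emptyset$.
\end{lemma}

\noindent{\it Proof.} Otherwise all these rays stay in $\overline D$. We use the completeness theorem for the relative nullity foliation \cite{F}. It states that if the rank of $d\nu$ on a complete hypersurface is maximal at $y$, then the hypersurface contains $y+\ker d\nu_y$, and $\nu$ is constant on this affine space.

Take such a point $y_0\in\Ga$, a small submanifold $\Sigma\subset\Ga$ through $y_0$ complementary to $\ker d\nu_{y_0}$, and a smooth frame $e_i(y)$ of $\ker d\nu_y$ along $\Sigma$. The map
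$$
\Theta(y,w,\sigma)=\sum_iw_ie_i(y)+\sigma\nu(y)\in\RR^N,\qquad y\in\Sigma,
$$
has invertible differential at $(y_0,0,1)$. Hence, for all large $L$, the image of a neighborhood of that point under $y/L+\Theta$ contains a ball of fixed radius. Since $y+L\Theta\in\overline D$, the set $\Om$ contains arbitrarily large balls, a contradiction. \qed

Microlocal arguments were applied to stationary sets of waves in \cite{AQ}. We use the defect measures of G\'erard and Tartar \cite{Ge,T}, in the following form. Write $\Box=\pa_t^2-\Delta$. If $\Box w_j=0$ and $w_j\rightharpoonup0$ in $L^2_{\rm loc}(\Om\times\RR)$, then a subsequence has a microlocal defect measure carried by the characteristic set. Regarded as a measure in position, time and unit velocity, it is invariant under $(x,t,v)\mapsto(x+\sigma v,t+\sigma,v)$, as long as the segment traveled lies in $\Om$.

\begin{lemma}\label{chords}
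Each point of $U$ has a connected neighborhood $U_0$ in $\Ga$ and a number $\ell>2R$ with the following properties. For $y\in U_0$, the chord $\{\xi(y)+\rho\nu(y):0<\rho<\ell\}$ lies in $\Om$. The point $Ty=y+(\ell-2R)\nu(y)$ lies on $\Ga$, and $\nu(Ty)=-\nu(y)$. Moreover, $J(\cdot,\ell-R)$ and $J(\cdot,\ell)$ are constant on $U_0$.
\end{lemma}

\noindent{\it Proof.} {\it Step 1: waves that are constant on $\Ga$.} For $\alpha\in C_0^\infty(0,R)$, let $w$ be the solution, with locally finite energy, of
$$
\Box w=0\ \mbox{ in }\Om\times\RR,\qquad w=\alpha(t)\ \mbox{ on }\pa\Om,\qquad w=0\ \mbox{ for }t\le0.
$$
It is smooth in the interior. By finite speed of propagation, the energies of $w$ and of its time derivatives on unit balls grow at most polynomially in $t$, uniformly in the center. Its Laplace transform is therefore $\big(\int\alpha e^{-\la t}dt\big)W_{\la^2}$. It follows that $w$ equals a function $\beta(t)$ on $\Ga$.

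Define functions $A,B$, vanishing for $t\le0$, recursively by
$$
A(t)+B(t)=\alpha(t),\qquad A(t-R)+B(t+R)=\sqrt\mu\,\beta(t).
$$
Since $\beta=0$ for $t\le R$, we have $A=\alpha$ for $t\le2R$. In $S$ write
\begin{equation}\label{wkb}
w=J^{-1/2}\{A(t-\rho)+B(t+\rho)\}+z.
\end{equation}
Then $z$ has zero initial and boundary values, and
$$
\Box z=\{A(t-\rho)+B(t+\rho)\}\,\Delta J^{-1/2}.
$$

{\it Step 2: local bounds.} We check that the local $L^2$ norms of $w,A,B$, and the local $H^1$ norms of $z$, are bounded by multiples of $\|\alpha\|_{L^2}$. Let $w_1,\alpha_1$ be the time primitives of $w,\alpha$, and let $\chi$ be a cutoff as in the proof of Lemma \ref{torsion}. The function $w_1-(1-\chi)\alpha_1(t-d)$ has zero data, and its image under $\Box$ involves only $\alpha$ and $\alpha_1$. The local energy inequality therefore bounds $w=\pa_tw_1$ in $L^2_{\rm loc}(\overline\Om\times\RR)$.

Next take $\eta\in C^\infty_0(\Ga)$ with integral $1$, and put $\bar w(\rho,t)=\int_\Ga wJ^{1/2}\eta\,dy$. Integrating the tangential derivatives by parts, we see that $\bar w$ and $(\pa_t^2-\pa_\rho^2)\bar w$ are bounded in $L^2_{\rm loc}([0,R]\times\RR)$. By d'Alembert's formula, $\bar w$ is the sum of an $H^1_{\rm loc}$ function and of $L^2_{\rm loc}$ functions of $t-\rho$ and of $t+\rho$, with corresponding bounds. This bounds $\sqrt\mu\,\beta=\bar w(R,\cdot)$, and hence $A$ and $B$. The energy inequality in $S$ then bounds $z$.

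{\it Step 3: high frequencies.} Fix $\alpha\ne0$, and apply the above to $e^{ijt}\alpha(t)$ with $j\to\infty$. These data tend weakly to zero. So do the corresponding $w_j,A_j,B_j$, while $z_j\to0$ strongly in $L^2_{\rm loc}$. Along a subsequence, $|A_j|^2dt$ and $|B_j|^2dt$ converge to measures $m_A$ and $m_B$, with $m_A=|\alpha|^2dt$ on $(0,R)$. In $S$ we have $dx=\mu^{-1}J\,dy\,d\rho$. By \eqref{wkb}, the defect measure of $w_j$ over $S$ is
\begin{equation}\label{defect}
\mu^{-1}dy\,d\rho\,\big\{dm_A(t-\rho)\,\delta_{v=\nu(y)}+dm_B(t+\rho)\,\delta_{v=-\nu(y)}\big\}.
\end{equation}

Let $y\in U$, and follow its ray, without leaving $\Om$, to a point of $S$. The support of the defect measure is invariant, so \eqref{defect} shows that $\nu(y)=\pm\nabla d$ at that point. The plus sign is impossible, because the ray traced backward would then reach $\pa\Om$ before meeting $\Ga$. So the ray crosses $\Ga$ orthogonally at a point $Ty$, and continues in $S$ to $\xi(Ty)$.

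Nearby rays also cross $\Ga$ near $Ty$, and by the same argument they do so orthogonally. Differentiating $Ty=y+\sigma(y)\nu(y)$ and taking the component along $\nu$ shows that $\sigma$ is a positive constant $\ell-2R$ on a small connected neighborhood $U_0$. The map $T$ has the smooth inverse $y\mapsto y+(\ell-2R)\nu(y)$. By \eqref{MA}, its Jacobian is
$$
|J(y,\ell-R)|/\mu=|J(y,\ell)|\ne0 .
$$

For open $U_1\subset U_0$, the flow for time $\ell-R$ carries the set
$$
\{y\in U_1,\ 0<\rho<R,\ 0<t-\rho<R,\ v=\nu\}
$$
onto $\{y\in TU_1,\ 0<\rho<R,\ \ell<t+\rho<\ell+R,\ v=-\nu\}$. By invariance and \eqref{defect},
$$
|U_1|\,\|\alpha\|_{L^2}^2=|TU_1|\,m_B\big((\ell,\ell+R)\big).
$$
Hence the Jacobian of $T$ is constant. \qed

\noindent{\it Proof of Theorem \ref{th3}.} By Theorem \ref{th2} we may assume that $\sup d<\infty$, so that $U\ne\emptyset$. Take any point of $U$, with $U_0$ and $\ell$ as in Lemma \ref{chords}. The polynomial $J(y,\cdot)$ has degree at most $3$, and its values at the four points $0,R,\ell-R,\ell$ do not depend on $y\in U_0$. So the principal curvatures are constant on $U_0$. By \cite{LC,Seg}, $U_0$ and $TU_0$ lie on parallel hyperplanes or on coaxial spherical cylinders, where we count spheres as cylinders. Being analytic and closed, $\Ga$ contains these hypersurfaces entirely.

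On a cylinder, $\mu<1$ if $\nu$ points toward the axis, and $\mu>1$ otherwise; in either case $\mu$ determines the radius. The normal cannot point away from the axis at both ends of a chord. So in the cylindrical case the two cylinders coincide, and $\nu$ points toward the axis. In all cases, the chord is a diameter of a slab or solid cylinder $\Om_0$ with $\pa\Om_0\subset\pa\Om$. By connectedness, $\Om\subset\Om_0$.

Any two sets $\Om_0$ obtained in this way coincide. Indeed, the closure of each is the convex hull of its boundary, and hence equals the closed convex hull of $\Om$. Every diameter of $\Om_0$ starts along the normal ray of a point of $U$. The chord of that point is therefore the whole diameter. Thus all diameters of $\Om_0$ lie in $\Om$, and $\Om=\Om_0$. \qed

\section{Concluding remarks}

Theorem \ref{th1} contains all three cases of the main theorem of \cite{MS3}, and the characterizations of the hyperplane in \cite{MS5,S2} as far as they concern problem \eqref{heat}. The latter papers also treat the Cauchy problem and nonlinear diffusion, which we have not considered. Lemma \ref{flat} is not a Bernstein theorem for equation \eqref{MA} alone, since \eqref{flux} uses the stationarity of $\Ga$ a second time. The results on Weingarten hypersurfaces in \cite{S1,S2} are therefore independent of ours.

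It is natural to expect that the list in Theorem \ref{th3} is complete for every $N$, but we have not proved this. By Theorem \ref{th2} and Lemmas \ref{return} and \ref{chords}, any further example has finite inradius and an open family of chords of equal length, normal to the boundary at both ends. Along this family, $J(y,\cdot)$ takes fixed values at four points. For $N\ge5$ these values no longer determine the polynomial, and this is the only place where the assumption $N\le4$ is used.

\begin{thebibliography}{MPS}
\small
\bibitem[AQ]{AQ} M. L. Agranovsky and E. T. Quinto, Geometry of stationary sets for the wave equation in $\RR^n$: the case of finitely supported initial data, Duke Math. J. 107 (2001), 57--84.
\bibitem[F]{F} D. Ferus, On the completeness of nullity foliations, Michigan Math. J. 18 (1971), 61--64.
\bibitem[Ge]{Ge} P. G\'erard, Microlocal defect measures, Comm. Partial Differential Equations 16 (1991), 1761--1794.
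\bibitem[KM]{KM} L. Karp and A. S. Margulis, Newtonian potential theory for unbounded sources and applications to free boundary problems, J. Anal. Math. 70 (1996), 1--63.
\bibitem[KKS]{KKS} N. J. Korevaar, R. Kusner and B. Solomon, The structure of complete embedded surfaces with constant mean curvature, J. Differential Geom. 30 (1989), 465--503.
\bibitem[LC]{LC} T. Levi-Civita, Famiglie di superficie isoparametriche nell'ordinario spazio euclideo, Atti Accad. Naz. Lincei Rend. 26 (1937), 355--362.
\bibitem[MPS]{MPS} R. Magnanini, D. Peralta-Salas and S. Sakaguchi, Stationary isothermic surfaces in Euclidean 3-space, Math. Ann. 364 (2016), 97--124.
\bibitem[MS1]{MS1} R. Magnanini and S. Sakaguchi, Matzoh ball soup: heat conductors with a stationary isothermic surface, Ann. of Math. 156 (2002), 931--946.
\bibitem[MS2]{MS2} R. Magnanini and S. Sakaguchi, Stationary isothermic surfaces for unbounded domains, Indiana Univ. Math. J. 56 (2007), 2723--2738.
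\bibitem[MS3]{MS3} R. Magnanini and S. Sakaguchi, Stationary isothermic surfaces and some characterizations of the hyperplane in the $N$-dimensional Euclidean space, J. Differential Equations 248 (2010), 1112--1119; arXiv:0812.2165.
\bibitem[MS4]{MS4} R. Magnanini and S. Sakaguchi, Nonlinear diffusion with a bounded stationary level surface, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 937--952.
\bibitem[MS5]{MS5} R. Magnanini and S. Sakaguchi, Interaction between nonlinear diffusion and geometry of domain, J. Differential Equations 252 (2012), 236--257.
\bibitem[MS6]{MS6} R. Magnanini and S. Sakaguchi, Matzoh ball soup revisited: the boundary regularity issue, Math. Methods Appl. Sci. 36 (2013), 2023--2032.
\bibitem[S1]{S1} S. Sakaguchi, A Liouville-type theorem for some Weingarten hypersurfaces, Discrete Contin. Dyn. Syst. Ser. S 4 (2011), 887--895.
\bibitem[S2]{S2} S. Sakaguchi, Stationary level surfaces and Liouville-type theorems characterizing hyperplanes, in Geometric Properties for Parabolic and Elliptic PDE's, Springer INdAM Ser. 2, 2013; arXiv:1202.3528.
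\bibitem[Seg]{Seg} B. Segre, Famiglie di ipersuperficie isoparametriche negli spazi euclidei ad un qualunque numero di dimensioni, Atti Accad. Naz. Lincei Rend. 27 (1938), 203--207.
\bibitem[T]{T} L. Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 193--230.
\bibitem[Va]{Va} S. R. S. Varadhan, On the behavior of the fundamental solution of the heat equation with variable coefficients, Comm. Pure Appl. Math. 20 (1967), 431--455.
\end{thebibliography}

\end{document}
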